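\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\I}{{\mathbf 1}}
\nc{\bM}{{\mathbf M}}
\nc{\R}{{\mathbb R}}
\nc{\N}{{\mathbb N}}
\nc{\BX}{{\mathbb X}}
\nc{\cX}{{\mathcal X}}
\nc{\BP}{\mathbb{P}}
\nc{\BE}{\mathbb{E}}
\nc{\Be}{{\mathrm{Beta}}}
\nc{\PY}{{\mathrm{PY}}}
\numberwithin{equation}{section}

\begin{document}

\title{Integral characterizations of the Dirichlet and Pitman--Yor processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Last characterized the Dirichlet process by a Mecke-type equation with an
unspecified mixing distribution, leaving open the case of two atoms of equal mass.
We show that the characterization fails in that case, and that it is restored by
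prescribing the mixing distribution on $[0,1/2]$, but on no shorter interval $[0,c]$.
We then let the two sides of the equation involve different random measures, and find
all solutions for every base measure that splits into three parts of positive mass,
not all equal. Up to explicit exceptions they are Pitman--Yor processes. On a finite
space they include processes with a non-integer number of species, whose exact
parameter range we determine.
\end{abstract}

\bigskip

\noindent
{\bf Keywords:}
Dirichlet process, Pitman--Yor process, Beta distribution, Mecke equation,
size-biased sampling, complete monotonicity

\vspace{0.1cm}
\noindent
{\bf AMS MSC 2020:} 60G57, 60G55, 62E10

\section{Introduction}\label{intro}

The Dirichlet process \cite{Ferguson73} and its two-parameter extension
\cite{Pitman95,PitmanYor97} are basic models of a random probability measure.
We consider them on an arbitrary probability space $(\BX,\cX,\nu)$.
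Let $\bM$ be the set of probability measures on $\BX$, with the $\sigma$-field
generated by the evaluations $\mu\mapsto\mu(B)$. All random measures in this paper
are random elements of $\bM$. Let $d(\nu)\in\N\cup\{\infty\}$ be the supremum of the
number of sets in a finite measurable partition of $\BX$ into sets of positive measure.

Given $\alpha>0$, a random measure $\zeta$ is a {\em Dirichlet process} with parameter
measure $\alpha\nu$ if, for each measurable partition $B_1,\ldots,B_d$, the vector
$(\zeta(B_i))_i$ is Dirichlet distributed with parameters $(\alpha\nu(B_i))_i$.
Such a process satisfies
\begin{align}\label{Mecke}
\BE\int f(\zeta,x)\,\zeta(dx)=\BE\iint f((1-u)\zeta+u\delta_x,x)\,G(du)\,\nu(dx)
\end{align}
for all measurable $f\colon\bM\times\BX\to[0,\infty)$, with $G=\Be(1,\alpha)$.
For this particular $G$ the equation determines the law of $\zeta$; see
\cite{Sethuraman94,SchiLyt23}.

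Last \cite[Theorem 1.1]{Last20} proved a converse in which $G$ is unknown.
He calls $\nu$ {\em good} if it takes a value other than $0$, $1/2$ and $1$. His theorem
says that if $\nu$ is good and \eqref{Mecke} holds for a probability measure $G$ on
$[0,1]$ with mean $1/(1+\alpha)\in(0,1)$, then $G=\Be(1,\alpha)$ and $\zeta$ is a
Dirichlet process with parameter measure $\alpha\nu$. If $\nu$ takes only the values
$0$ and $1$, then $\zeta=\nu$ solves \eqref{Mecke} for every $G$.
The one remaining case is posed as a problem in \cite[Remark 3.2]{Last20}.
Our first result settles it.

\begin{theorem}\label{t1} Assume that the set of values of $\nu$ is $\{0,1/2,1\}$.
\begin{enumerate}
\item[\rm (i)] Let $\alpha>0$, $c\in(0,1/2)$ and $N\in\N$. There is an
infinite-dimensional family of solutions $(\zeta,G)$ of \eqref{Mecke} such that $G$ has a
density, agrees with $\Be(1,\alpha)$ on $[0,c]$ and has the same first $N$ moments as
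$\Be(1,\alpha)$, while $G$ is not a Beta distribution and $\zeta$ is not a Dirichlet process.
\item[\rm (ii)] In a solution of \eqref{Mecke}, the restriction of $G$ to $[0,1/2]$
determines both $G$ and the law of $\zeta$. In particular, if $G$ agrees with
$\Be(1,\alpha)$ on $[0,1/2]$, then $\zeta$ is a Dirichlet process with parameter measure
$\alpha\nu$.
\end{enumerate}
\end{theorem}

Thus the conclusion of Last's theorem is valid precisely for the good measures.
Our second result removes a different hypothesis, namely that the same random measure
appears on both sides of \eqref{Mecke}. We consider
\begin{align}\label{Mecke2}
\BE\int f(\zeta,x)\,\zeta(dx)=\BE\iint f((1-u)\zeta'+u\delta_x,x)\,G(du)\,\nu(dx),
\end{align}
again for all measurable $f\ge0$, where $\zeta$, $\zeta'$ and $G$ are all unknown.
In Bayesian terms, the posterior of $\zeta$ given one observation $x$ is the law of
$(1-W)\zeta'+W\delta_x$, where $W$ and $\zeta'$ are independent and their laws do not
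depend on $x$.

Let $X_1,X_2,\ldots$ be i.i.d.\ with law $\nu$. For $0\le\sigma<1$ and $\theta>-\sigma$,
the law $\PY(\sigma,\theta)$ of the {\em Pitman--Yor process} with base measure $\nu$ is that of
\begin{align}\label{stick}
\sum_{n=1}^\infty W_n\prod_{i=1}^{n-1}(1-W_i)\,\delta_{X_n},
\end{align}
where the $W_n\sim\Be(1-\sigma,\theta+n\sigma)$ are independent of each other and of $(X_n)$.
The case $\sigma=0$ is the Dirichlet process. For $\sigma<0$ and $\theta>0$ we write
$\zeta\sim\PY(\sigma,\theta)$ if
\begin{align}\label{neg}
\BE\Big(\sum_{i=1}^d s_i\zeta(B_i)\Big)^{-\theta}
=\Big(\sum_{i=1}^d\nu(B_i)s_i^{\sigma}\Big)^{-\theta/\sigma},\quad s_1,\ldots,s_d>0,
\end{align}
for all measurable partitions $B_1,\ldots,B_d$. If $m=\theta/|\sigma|$ is an integer,
this is the familiar model with $m$ species and symmetric Dirichlet weights.
Theorem \ref{texist} determines when such a $\zeta$ exists.

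\begin{theorem}\label{t2} Assume that $\BX$ has a measurable partition into three sets of
positive $\nu$-measure, not all of measure $1/3$. Let $G$ be a probability measure on $[0,1]$
with $G(\{1\})=0$. Then $(\zeta,\zeta',G)$ solves \eqref{Mecke2} iff one of the following holds.
\begin{enumerate}
\item[\rm (a)] $G=\Be(1-\sigma,\theta+\sigma)$, $\zeta\sim\PY(\sigma,\theta)$ and
$\zeta'\sim\PY(\sigma,\theta+\sigma)$, where
\begin{align*}
&0\le\sigma<1,\quad \theta>-\sigma;\\
\text{or}\quad&\sigma<0,\quad \theta/|\sigma|\in\{2,3,\ldots\};\\
\text{or}\quad&{-1}\le\sigma<0,\quad \theta/|\sigma|>d(\nu).
\end{align*}
\item[\rm (b)] $G=\delta_{1/m}$ for an integer $m\ge2$,
$\zeta\overset{d}{=}\frac1m\sum_{j=1}^m\delta_{X_j}$ and
$\zeta'\overset{d}{=}\frac1{m-1}\sum_{j=1}^{m-1}\delta_{X_j}$;
or $G=\delta_0$ and $\zeta\overset{d}{=}\zeta'\overset{d}{=}\nu$.
\item[\rm (c)] The measure $(1-u)G(du)$ is symmetric about $1/2$,
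$\zeta'\overset{d}{=}\delta_{X_1}$ and $\zeta\overset{d}{=}(1-W)\delta_{X_1}+W\delta_{X_2}$,
where $W\sim G$ is independent of $(X_1,X_2)$.
\end{enumerate}
\end{theorem}

The assumption $G(\{1\})=0$ is only a normalization; see Remark \ref{ratom}.
The assumption on $\nu$ holds whenever $d(\nu)\ge4$, and for $d(\nu)=3$ unless the three
atoms have equal mass. We do not know whether the theorem holds for three atoms of equal
mass; see Remark \ref{runif}. By Theorem \ref{t1}(i) it does not extend to all $\nu$ with $d(\nu)=2$.

The closest earlier result concerns a diffuse $\nu$ on a Borel space. There \eqref{Mecke2}
says that a size-biased atom of $\zeta$ is independent of the normalized remainder.
Gnedin, Haulk and Pitman \cite{GHP10}, improving on \cite{Pitman96}, proved that under a
regularity condition this independence characterizes the two-parameter Poisson--Dirichlet
weights and their coupon collector limits. An extension of Last's theorem to Pitman--Yor
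processes with diffuse base measure, by means of a weighted equation, is announced in
\cite{Gambelin}. If $\nu$ has atoms, then the added mass $u\delta_x$ merges with mass
already present at $x$, and no underlying random partition is available. In fact none need
exist: for non-integer $\theta/|\sigma|$ the solutions in (a) have no counterpart with a
diffuse base measure.

Section \ref{sMecke} treats the Mecke equation for the Pitman--Yor process and the
admissible parameters. Section \ref{sbeta} deals with the symmetric Beta distribution,
and Section \ref{sproof} contains the proofs of Theorems \ref{t1} and \ref{t2}.
In Section \ref{schar} we show that, in the setting of Theorem \ref{t2}, the equality of
two variances suffices to single out the Dirichlet process.

Our counterexamples come from a perturbation in a convolution algebra. Theorem \ref{t2} is
proved by induction over the moments of $G$, a strategy taken from \cite{Last20}.
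The main point is to show that the coefficient of each new moment does not vanish.

\section{The Mecke equation for the Pitman--Yor process}\label{sMecke}

For a measurable partition $B_1,\ldots,B_d$ we write $p_i:=\nu(B_i)$,
$Z:=(\zeta(B_i))_i$ and $Y:=(\zeta'(B_i))_i$. Let $e_1,\ldots,e_d$ be the unit vectors of
$\R^d$. By the monotone class theorem, \eqref{Mecke2} is equivalent to
\begin{align}\label{fin}
\BE g(Z)Z_i=p_i\int\BE g((1-u)Y+ue_i)\,G(du),\quad i=1,\ldots,d,
\end{align}
for all partitions and all bounded measurable $g$. Since the simplex is compact, it is
enough to take polynomials $g$. Every solution has $\BE\zeta=\nu$ and, if $G\ne\delta_1$,
also $\BE\zeta'=\nu$. Sets with $p_i=0$ can therefore be discarded.

If $d=d(\nu)<\infty$ and all $p_i$ are positive, then the measures
$\nu_i:=\nu(\cdot\mid B_i)$ take only the values $0$ and $1$. A random measure with mean
$\nu$ then has the same law as $\sum_iZ_i\nu_i$, and the vector belonging to any other
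partition arises from $Z$ by adding coordinates. This operation preserves \eqref{neg} and
\eqref{fin}. So in this case we may assume that $\BX=\{1,\ldots,d\}$.

Let $(x)_n:=x(x+1)\cdots(x+n-1)$. For $\sigma<1$ and $\theta>-1$ we define a linear
functional $L_{\sigma,\theta}$ on the polynomials in $z=(z_1,\ldots,z_d)$ by
$L_{\sigma,\theta}1:=1$ and
\begin{align}\label{L}
L_{\sigma,\theta}[z_{i_1}\cdots z_{i_n}]
:=\sum_\pi\frac{\prod_{k=1}^{|\pi|-1}(\theta+k\sigma)}{(\theta+1)_{n-1}}
\prod_{A\in\pi}(1-\sigma)_{|A|-1}\,p_{i_A}.
\end{align}
The sum is over the partitions $\pi$ of $\{1,\ldots,n\}$ such that $r\mapsto i_r$ has a
constant value $i_A$ on each block $A$. By Pitman's sampling formula \cite{Pitman95}, the
process \eqref{stick} satisfies
\begin{align}\label{mom}
\BE g(Z)=L_{\sigma,\theta}\,g\quad\text{for all polynomials $g$}.
\end{align}
For other parameters $L_{\sigma,\theta}$ need not be positive. However, \eqref{L} is rational
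in $(\sigma,\theta)$, so that $L_{\sigma,\theta}$ always vanishes on the multiples of
$z_1+\cdots+z_d-1$. If $\sigma=-\kappa<0$ and $\theta=m\kappa>0$, then Fa\`a di Bruno's
formula gives
\begin{align*}
\sum_{n=0}^\infty\frac{(\theta)_n}{n!}L_{\sigma,\theta}[\langle t,z\rangle^n]
=\Big(\sum_{i=1}^dp_i(1-t_i)^{-\kappa}\Big)^m
\end{align*}
for small $t\in\R^d$. Putting $s_i=1-t_i$ and using analyticity, we see that \eqref{neg} is
equivalent to \eqref{mom}. Hence \eqref{mom} describes $\PY(\sigma,\theta)$ in all cases.

For the process \eqref{stick}, the next identity expresses the known invariance under
size-biased deletion \cite{PitmanYor97}. We need it without any positivity.

\begin{theorem}\label{tPY} Let $\sigma<1$, $\theta+\sigma>0$ and
$W\sim\Be(1-\sigma,\theta+\sigma)$. Then, for all polynomials $g$,
\begin{align}\label{LM}
L_{\sigma,\theta}[z_ig(z)]=p_i\,\BE L_{\sigma,\theta+\sigma}[g((1-W)z+We_i)].
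\end{align}
\end{theorem}
{\em Proof.} Let $g=z_{i_1}\cdots z_{i_n}$. We sort the partitions in \eqref{L} according to
the set $A$ of indices that share a block with the additional factor $z_i$. This gives
\begin{align*}
L_{\sigma,\theta}[z_ig]=p_i\sum_{A\subset\{r:\,i_r=i\}}
\frac{(1-\sigma)_{|A|}(\theta+\sigma)_{n-|A|}}{(\theta+1)_n}\,
L_{\sigma,\theta+\sigma}\Big[\prod_{r\notin A}z_{i_r}\Big].
\end{align*}
The fraction equals $\BE W^{|A|}(1-W)^{n-|A|}$, and \eqref{LM} follows.\qed

\bigskip

The parameter set in the next theorem resembles the Gindikin-type sets studied by Scott and
Sokal \cite{ScottSokal14}. Gaussian integrals are a standard tool in that context.

\begin{theorem}\label{texist} Assume that $d(\nu)\ge2$ and let $\kappa,m>0$. A random measure
with law $\PY(-\kappa,m\kappa)$ exists iff either $m\in\N$, or $\kappa\le1$ and $m>d(\nu)-1$.
\end{theorem}
{\em Proof.} Put $\theta:=m\kappa$. If $m\in\N$, take $\sum_{j=1}^mD_j\delta_{X_j}$, where
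$(D_j)$ is independent of $(X_j)$ and Dirichlet distributed with all parameters equal to $\kappa$.
Then \eqref{neg} follows from $\BE(\sum_j a_jD_j)^{-\theta}=\prod_j a_j^{-\kappa}$.
From now on let $m\notin\N$.

Suppose that the random measure exists. If there were a partition into
$j=\lceil m\rceil+1$ sets of positive measure, then by \eqref{L} the moment
$\BE Z_1\cdots Z_j$ would have the sign of $(m-1)\cdots(m-\lceil m\rceil)$, which is negative.
Hence $m>d(\nu)-1$. Next take $B$ with $p:=\nu(B)\in(0,1)$. The function
$\varphi(s):=\BE(1-\zeta(B)+s\zeta(B))^{-\theta}$ is holomorphic on
$\mathbb{C}\setminus(-\infty,0]$. By \eqref{neg} it satisfies $\varphi'/\varphi=mh'/h$,
where $h(s):=1-p+ps^{-\kappa}$. If $\kappa>1$, then $h$ has a simple zero with argument
$\pi/\kappa$. At this point $\varphi'/\varphi$ has the non-integer residue $m$, which is
impossible. Hence $\kappa\le1$.

Conversely, let $\BX=\{1,\ldots,d\}$, $\kappa\le1$ and $m>d-1$. For $a_1,\ldots,a_d>0$ we have
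\begin{align}\label{faces}
\Big(\sum_{i=1}^d a_i\Big)^m=\sum_{\emptyset\ne I\subset\{1,\ldots,d\}}m(m-1)\cdots(m-|I|+1)
\int_{\prod_{i\in I}(0,a_i)}\Big(\sum_{i\in I}b_i\Big)^{m-|I|}db.
\end{align}
To see this, apply the fundamental theorem of calculus in each variable to
$(\varepsilon+\sum_i a_i)^m$ and let $\varepsilon\downarrow0$. All coefficients in
\eqref{faces} are positive, and $m-|I|>-1$. Put $a_i=p_i/s_i$ and $b_i=p_i/r_i$.
Up to a positive constant, the integral in \eqref{faces} becomes the integral over
$\prod_{i\in I}(s_i,\infty)$ of
\begin{align*}
\prod_{i\in I}r_i^{-2}\Big(\sum_{i\in I}\frac{p_i}{r_i}\Big)^{m-|I|}
=C_I\int_{(\R^4)^I}e^{-\sum_{i\in I}r_i|y_i|^2}
\Big|\sum_{i\in I}\sqrt{p_i}\,y_i\Big|^{2(m-|I|)}dy,
\end{align*}
where $C_I\in(0,\infty)$. The last identity holds because, after normalization of the Gaussian
weight, $\sum_i\sqrt{p_i}\,y_i$ is a centred normal vector in $\R^4$ with independent
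coordinates of variance $\sum_i p_i/(2r_i)$. Integration over $r$ replaces
$e^{-r_i|y_i|^2}$ by $|y_i|^{-2}e^{-s_i|y_i|^2}$. Therefore $(\sum_ip_i/s_i)^m$ is the Laplace
transform of a measure on $[0,\infty)^d$.

For $x\ge0$ and $\kappa\le1$, the function $s\mapsto e^{-xs^\kappa}$ is the Laplace transform of
a (possibly degenerate) stable law. Hence $(\sum_ip_is_i^{-\kappa})^m$ is also the Laplace
transform of a measure on $[0,\infty)^d$. This measure is homogeneous of degree $\theta$ and has
no atom at the origin. It is therefore the image of
$\Gamma(\theta)^{-1}r^{\theta-1}dr\,Q(dz)$ under $(r,z)\mapsto rz$, for a finite measure $Q$ on
the simplex. Thus $\int\langle s,z\rangle^{-\theta}Q(dz)=(\sum_ip_is_i^{-\kappa})^m$.
The choice $s=(1,\ldots,1)$ shows that $Q$ is a probability measure, and we obtain \eqref{neg}.\qed

\section{The symmetric Beta distribution}\label{sbeta}

For a finite signed measure $\rho$ on $[0,1]$ let $\hat\rho(n):=\int u^n\rho(du)$, $n\in\N_0$,
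where $0^0:=1$. We write $\star$ for multiplicative convolution, under which moments multiply.
A pair $(\mu,H)$ of probability measures on $[0,1]$ is called {\em admissible} if $\mu$ is
symmetric about $1/2$ and
\begin{align}\label{adm}
\hat\mu(n+1)=\hat\mu(n)\big(1-\tfrac12\hat H(n)\big),\quad n\in\N_0.
\end{align}
Each of the two measures determines the other. For $\alpha>0$ the pair
\begin{align*}
\mu_0:=\Be(\alpha/2,\alpha/2),\qquad H_0(dv):=\alpha v^{\alpha-1}dv
\end{align*}
is admissible. The problem in \cite[Remark 3.2]{Last20} is whether these are the only admissible
pairs with $\hat H(1)\in(0,1)$. A short computation shows that they are not.

\begin{remark}\rm
Let $\mu(dz):=\frac13(\delta_0(dz)+\delta_1(dz)+dz)$ and
$H(dv):=\frac12\delta_0(dv)+2v\log(1/v)\,dv$. For $n\ge1$ we have
$\hat\mu(n)=\frac{n+2}{3(n+1)}$ and $\hat H(n)=\frac{2}{(n+2)^2}$.
Hence \eqref{adm} holds for all $n\ge0$, and $\hat H(1)=2/9$.
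\end{remark}

Much more is true: subject to finitely many linear conditions, every small smooth symmetric
perturbation of $\mu_0$ belongs to an admissible pair.

\begin{theorem}\label{tpert} Let $\alpha>0$, $c\in(0,1/2)$, $N\in\N$ and let $k>\alpha/2$ be an
integer. Let $\mathcal D$ be the space of smooth functions $h\colon\R\to\R$ with support in
$[c,1-c]$ and $h(z)=h(1-z)$, equipped with the $C^{k+1}$-norm. There is a subspace $\mathcal D_0$
of finite codimension such that for all sufficiently small $h\in\mathcal D_0$ the measure
$\mu:=(1+h)\mu_0$ belongs to an admissible pair $(\mu,H)$. Moreover, $H$ has a density,
$H=H_0$ on $[1-c,1]$, and $\hat H(n)=\hat H_0(n)$ for $n\le N$.
\end{theorem}
{\em Proof.} Let $\mathcal A$ be the space of signed measures $\rho(du)=r(u)u^{\alpha-1}du$ on
$(0,1)$ such that $r$ vanishes on $(1-c,1)$ and
\begin{align*}
\|\rho\|:=\|r\|_\infty+\int_0^1|r(u)|\,\frac{du}{u}<\infty.
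\end{align*}
If $\rho_1,\rho_2$ correspond to $r_1,r_2$, then $\rho_1\star\rho_2$ corresponds to
$v\mapsto\int_v^1r_1(v/u)r_2(u)u^{-1}du$. Hence $\mathcal A$ is a Banach algebra, and
$|\hat\rho(n)|\le\|\rho\|$.

Put $a:=\alpha/2$. For $h\in\mathcal D$ let $\psi(z):=h(z)(1-z)^{a-1}$, extended by zero outside
$[c,1-c]$, and define
\begin{align*}
r(u):=\frac{(-1)^k}{\Gamma(a)\Gamma(k-a)}\int_0^\infty y^{k-a-1}\psi^{(k)}(u+y)\,dy,\quad u\ge0.
\end{align*}
This function is smooth, vanishes for $u\ge1-c$ and depends linearly on $h$. The Beta integral
and $k$ integrations by parts give $\int_z^1(u-z)^{a-1}r(u)\,du=\psi(z)$ for $z\in(0,1)$.
For $\rho(du):=r(u)u^{\alpha-1}du$, the measure $\mu_0\star\rho$ therefore has the density
\begin{align*}
\frac{z^{a-1}}{B(a,a)}\int_z^1(u-z)^{a-1}r(u)\,du=h(z)\frac{z^{a-1}(1-z)^{a-1}}{B(a,a)}.
\end{align*}
Consequently
\begin{align}\label{e3.2}
\hat\mu(n)=\hat\mu_0(n)(1+\hat\rho(n)),\quad n\in\N_0.
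\end{align}

Let $\mathcal D_0$ be defined by the conditions $r(0)=0$ and
$\hat\rho(0)=\cdots=\hat\rho(N+1)=0$. For $h\in\mathcal D_0$ we have
$|r(u)|\le Cu\|h\|_{C^{k+1}}$, with $C$ independent of $h$. Hence $\rho\in\mathcal A$, and
$\|\rho\|\to0$ as $h\to0$. Take $h$ so small that $|h|\le1$ and $\|\rho\|\le1/2$.
Then $\mu$ is a symmetric probability measure. With $\rho^\circ(du):=u\rho(du)$ we define
\begin{align*}
\tau:=(\rho^\circ-\rho)\star\sum_{j=0}^\infty(-\rho)^{\star j}\in\mathcal A,
\qquad H:=H_0+H_0\star\tau-2\tau,
\end{align*}
where $\rho^{\star0}:=\delta_1$. Then $\|\tau\|\le4\|\rho\|$ and
\begin{align*}
1-\tfrac12\hat H(n)=\big(1-\tfrac12\hat H_0(n)\big)(1+\hat\tau(n))
=\frac{\hat\mu_0(n+1)}{\hat\mu_0(n)}\cdot\frac{1+\hat\rho(n+1)}{1+\hat\rho(n)}.
\end{align*}
By \eqref{e3.2} this is \eqref{adm}. It also shows that $\hat H(n)=\hat H_0(n)$ for
$0\le n\le N$, so that $H$ has total mass one. Finally, if $\tau(du)=t(u)u^{\alpha-1}du$, then
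$H$ has the density
\begin{align*}
v^{\alpha-1}\Big(\alpha+\alpha\int_v^1t(u)\,\frac{du}{u}-2t(v)\Big).
\end{align*}
This equals $\alpha v^{\alpha-1}$ for $v>1-c$, and it is positive as soon as
$(\alpha+2)\|\tau\|<\alpha$.\qed

\bigskip

The restriction $c<1/2$ cannot be dropped, as the next result shows. Moment sequences of the
product form \eqref{adm} also occur in the theory of subordinators; see \cite{BertoinYor01}.

\begin{theorem}\label{tuniq} Two admissible pairs $(\mu,H)$ and $(\mu^*,H^*)$ with $H=H^*$ on
$[1/2,1]$ are equal.
\end{theorem}
{\em Proof.} Define the finite measure $\eta:=\sum_{j\ge1}j^{-1}2^{-j}H^{\star j}$, and define
$\eta^*$ in the same way from $H^*$. By \eqref{adm},
\begin{align*}
\log\hat\mu(n)=-\sum_{i=0}^{n-1}\hat\eta(i),\qquad
\log\hat\mu^*(n)=-\sum_{i=0}^{n-1}\hat\eta^*(i).
\end{align*}
A product of numbers in $[0,1]$ can lie in $[1/2,1]$ only if all its factors do. Hence
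$\eta=\eta^*$ on $[1/2,1]$, and $\lambda(dv):=(1-v)^{-1}(\eta-\eta^*)(dv)$ is a finite signed
measure concentrated on $[0,1/2)$. We obtain
$\hat\mu(n)=\hat\mu^*(n)\exp(\hat\lambda(n)-\hat\lambda(0))$, that is
\begin{align*}
\mu=e^{-\hat\lambda(0)}\sum_{j=0}^\infty\frac1{j!}\,\mu^*\star\lambda^{\star j}.
\end{align*}
The terms with $j\ge1$ are concentrated on $[0,1/2)$. Thus $\mu$ is a constant multiple of
$\mu^*$ on $[1/2,1]$ and, by symmetry, on $[0,1]$. Therefore $\mu=\mu^*$, and then $H=H^*$.\qed

\section{Proofs of Theorems \ref{t1} and \ref{t2}}\label{sproof}

{\em Proof of Theorem \ref{t1}.} By Section \ref{sMecke} we may assume that $\BX=\{1,2\}$ and
that $\nu$ is uniform. Let $\mu$ be the law of $Z_1$ and $H$ the image of $G$ under
$u\mapsto1-u$. Consider \eqref{fin} with $Y=Z$. The equation with $i=2$ and $g(z)=z_1^n$ is
\eqref{adm}. The equation with $i=1$ and $g(z)=z_2^n$ is the same recursion for the law of
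$Z_2=1-Z_1$. These test functions suffice, and the recursion has a unique solution.
Hence \eqref{Mecke} holds iff $(\mu,H)$ is admissible.

Assertion (ii) now follows from Theorem \ref{tuniq}. For (i) we apply Theorem \ref{tpert} with
$h\ne0$. Then $\mu\ne\mu_0$ and hence $H\ne H_0$. On the other hand, $\mu=\mu_0$ on $[0,c]$ and
$H=H_0$ on $[1-c,1]$. Two Beta distributions that agree on an interval are equal, so neither
$\mu$ nor $H$ is a Beta distribution. Different $h$ give different solutions, and $\mathcal D_0$
has infinite dimension.\qed

\bigskip

We turn to Theorem \ref{t2}. Let $(\zeta,\zeta',G)$ solve \eqref{Mecke2} with $G(\{1\})=0$.
Let $K$ be the probability measure proportional to $(1-u)G(du)$. For a partition with all
$p_i>0$ we put $U_i:=Y_i/p_i$. Let $W\sim K$ be independent of $Y$, and let $V:=1-W$.
For $i\ne j$ we can compute $\BE Z_iZ_jg(Z)$ from \eqref{fin} in two ways. This gives
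\begin{align}\label{S}
\BE\, U_j\,g(VY+We_i)=\BE\, U_i\,g(VY+We_j).
\end{align}

\begin{lemma}\label{ldet} Let $n\in\N_0$.
\begin{enumerate}
\item[\rm (i)] The moments of $Y$ up to order $n+1$ are determined by $p_1,\ldots,p_d$ and the
moments of $K$ up to order $n$. In particular, $G$ determines the laws of $\zeta'$ and $\zeta$.
\item[\rm (ii)] Let $\sigma<1$, $\beta>-1$ and $K^*:=\Be(1-\sigma,\beta+1)$. For polynomials $g$,
equation \eqref{S} holds with $K$ replaced by $K^*$ and the expectation over $Y$ replaced by
$L_{\sigma,\beta}$. If the moments of $K$ and $K^*$ agree up to order $n$, then
$\BE g(Y)=L_{\sigma,\beta}\,g$ whenever $\deg g\le n+1$.
\end{enumerate}
\end{lemma}
{\em Proof.} Let $g$ be homogeneous of degree $n$. Then $g(VY+We_i)-V^ng(Y)$ has degree less than
$n$ in $Y$ and degree at most $n$ in $W$. So \eqref{S} expresses
$\BE V^n\cdot\BE(U_i-U_j)g(Y)$ through moments of $Y$ and $K$ of order at most $n$.
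Since $\BE V^n>0$ and $\sum_jp_j(U_i-U_j)=U_i-1$, these moments determine $\BE Y_ig(Y)$.
Induction gives (i); the law of $\zeta$ is then read off from \eqref{Mecke2}.

For $\beta>0$ the first claim in (ii) follows from \eqref{LM} with $\theta=\beta-\sigma$, just as
\eqref{S} follows from \eqref{fin}. Both sides are rational in $\beta$, without poles in
$(-1,\infty)$, so the claim holds for all $\beta>-1$. The proof of (i) uses only \eqref{S},
linearity and the relation $\sum_iY_i=1$. It therefore applies to $L_{\sigma,\beta}$ as well,
which gives the second claim.\qed

\bigskip

The next lemma is the heart of the proof. We write $\sum_{\rm cyc}$ for the sum over the three
cyclic permutations $(i,j,k)$ of $(1,2,3)$.

\begin{lemma}\label{lkey} Let $d=3$, $p_2\ne p_3$ and $n\ge3$. Let $\sigma<1$ and
$\gamma:=\beta+\sigma>0$, and assume that $\BE g(Y)=L_{\sigma,\beta}\,g$ whenever $\deg g\le n$.
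Then the polynomial
\begin{align}\label{Omega}
\Omega(t):=\sum_{\rm cyc}\BE\,(U_j-U_k)(t_i-\langle t,Y\rangle)^n,\quad t\in\R^3,
\end{align}
does not vanish identically.
\end{lemma}
{\em Proof.} Let $R\sim\Be(1-\sigma,\gamma)$. For a polynomial $\phi$ in $r$ and
$y=(y_1,y_2,y_3)$ we set
$$
\Lambda\phi:=\BE L_{\sigma,\gamma}[\phi(R,(1-R)z)].
$$
Theorem \ref{tPY} says that
\begin{align}\label{Lam}
L_{\sigma,\beta}[z_jg(z)]=p_j\,\Lambda[g(y+re_j)].
\end{align}
For a polynomial $q$ in $(r,y_1)$ we define
\begin{align*}
\Lambda_0q:=\Lambda q,\qquad \Lambda_1q:=p_2^{-1}\Lambda[y_2q]=p_3^{-1}\Lambda[y_3q].
\end{align*}
The last two expressions agree because, by \eqref{L},
$p_j^{-1}L_{\sigma,\gamma}[z_jz_1^l]$ is the same for $j=2$ and $j=3$.

We first prove an inequality. For $l\ge2$ let
\begin{align}\notag
F_l(s)&:=r(1-s)^l+(r+s)^l-(1+r)s^l\\ \label{F}
&\phantom{:}=r\big((1-s)^l+ls^{l-1}-s^l\big)+\sum_{k=2}^l\binom lk r^ks^{l-k}.
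\end{align}
We claim that
\begin{align}\label{pos}
\Lambda_\varepsilon[F_l(y_1)]>0\quad\text{if $\varepsilon\in\{0,1\}$ and $l=n-1-\varepsilon\ge2$}.
\end{align}
Let $q$ be a polynomial in one variable, of degree at most $l$. By \eqref{Lam} and our assumption
on $Y$, the number $\Lambda_\varepsilon[q(y_1)]$ equals $\BE U_2q(Y_1)$ for $\varepsilon=0$ and
$\BE U_2U_3q(Y_1)$ for $\varepsilon=1$. It is therefore nonnegative if $q\ge0$ on $[0,1]$.
Also $\Lambda_01=1$ and $\Lambda_11=\gamma/(\beta+1)>0$. The formula for the moments of $R$ yields
\begin{align}\label{Rmom}
\Lambda_\varepsilon[r^ky_1^j]
=\frac{(1-\sigma)_k}{(\beta+1+j+\varepsilon)_k}\,\Lambda_\varepsilon[y_1^j].
\end{align}
Hence each term of the sum in \eqref{F} makes a nonnegative contribution to \eqref{pos}, and the
term with $k=l$ makes a positive one. The case $k=1$ of \eqref{Rmom} shows that
\begin{align*}
\Lambda_\varepsilon[r\,q(y_1)]
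=(1-\sigma)\int_0^1u^{\beta+\varepsilon}\Lambda_\varepsilon[q(uy_1)]\,du.
\end{align*}
This is nonnegative for $q(s)=(1-s)^l+ls^{l-1}-s^l$, and \eqref{pos} follows.

Since $\sum_{\rm cyc}(U_j-U_k)=0$, the terms of order $n+1$ in \eqref{Omega} cancel. We may thus
replace $\BE$ by $L_{\sigma,\beta}$ there. By \eqref{Lam} we get
$\Omega(t)=\Lambda[\Psi(t,\langle t,y\rangle)]$, where
\begin{align*}
\Psi(t,s):=\sum_{\rm cyc}\big((t_i-rt_j-s)^n-(t_i-rt_k-s)^n\big).
\end{align*}
This polynomial is antisymmetric in $(t_2,t_3)$. Hence
$\Psi((1,t_2,t_3),s)=(t_2-t_3)\Phi(t_2,t_3,s)$ for a polynomial $\Phi$ that is symmetric in
$(t_2,t_3)$. Differentiating in $t_2$ at $t_2=t_3=0$, we find that
\begin{align*}
\lambda(s):=\Phi(0,0,s)
=-n\Big(r(1-s)^{n-1}+(-1)^{n-1}\big((r+s)^{n-1}-(1+r)s^{n-1}\big)\Big).
\end{align*}
Now $\Omega(1,t_2,t_3)=(t_2-t_3)\,\omega(t_2,t_3)$, where
$\omega(t_2,t_3):=\Lambda[\Phi(t_2,t_3,y_1+t_2y_2+t_3y_3)]$. The symmetry of $\Phi$ implies
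\begin{align*}
\omega(0,0)=\Lambda_0[\lambda(y_1)],\qquad
\Big(\frac{\partial\omega}{\partial t_2}-\frac{\partial\omega}{\partial t_3}\Big)(0,0)
=(p_2-p_3)\,\Lambda_1[\lambda'(y_1)].
\end{align*}
If $n$ is odd, then $\lambda=-nF_{n-1}$, and the first quantity is nonzero by \eqref{pos}.
If $n$ is even, then $\lambda'=n(n-1)F_{n-2}$, and the second quantity is nonzero.\qed

\bigskip

\noindent
{\em Proof of Theorem \ref{t2}.} We first check that the listed triples are solutions.
In case (a) both processes exist by \eqref{stick} and Theorem \ref{texist}, and \eqref{fin}
follows from \eqref{mom} and Theorem \ref{tPY}. Case (b) follows from the exchangeability of
$(X_j)$, and is trivial for $G=\delta_0$. In case (c) let $\zeta=(1-W)\delta_{X_1}+W\delta_{X_2}$
with $W\sim G$. The symmetry assumption gives $\BE(1-W)f(\zeta,X_1)=\BE(1-W)f(\zeta,X_2)$.
Adding $\BE Wf(\zeta,X_2)$ to both sides yields \eqref{Mecke2}.

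Conversely, let $(\zeta,\zeta',G)$ be a solution. Assume first that $G=\delta_w$.
If $w=0$, we are in case (b) by Lemma \ref{ldet}(i). Otherwise put $m:=1/w>1$ and take a partition
into two sets with $p:=p_1\in(0,1)$. The functions $\varphi(t):=\BE e^{tmZ_1}$ and
$\psi(t):=\BE e^{t(m-1)Y_1}$ are entire. By \eqref{fin},
$$
\varphi'(t)=mpe^t\psi(t),\qquad \varphi(t)=(1-p+pe^t)\psi(t).
$$
Hence $\varphi'/\varphi$ has residue $m$ at each complex zero of $1-p+pe^t$, and $m$ is an integer.
By Lemma \ref{ldet}(i) we are again in case (b).

Now assume that $G$ is not a Dirac measure. Then $K$ is a non-degenerate law on $[0,1)$.
So there are $\sigma<1$ and $\beta>-1$ such that $K^*:=\Be(1-\sigma,\beta+1)$ has the same first
two moments as $K$. By Lemma \ref{ldet}(ii) we have, for every partition,
\begin{align*}
\BE Y_iY_j=p_ip_j\frac{\beta+\sigma}{\beta+1},\quad i\ne j.
\end{align*}
Hence $\beta+\sigma\ge0$. If $\beta+\sigma=0$, then $Y$ is almost surely a unit vector, so that
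$\zeta'\overset{d}{=}\delta_{X_1}$. Equation \eqref{S} becomes
$\BE g(Ve_j+We_i)=\BE g(Ve_i+We_j)$. Thus $K$ is symmetric and we are in case (c).

It remains to treat $\beta+\sigma>0$. Choose a partition into three sets of positive measure with
$p_2\ne p_3$. Let $n\ge3$ and suppose that the moments of $K$ and $K^*$ agree up to order $n-1$.
By Lemma \ref{ldet}(ii), $\BE g(Y)=L_{\sigma,\beta}\,g$ whenever $\deg g\le n$. For $t\in\R^3$
consider the polynomial
\begin{align*}
Q_t(w):=\sum_{\rm cyc}\BE\,(U_j-U_k)\big((1-w)\langle t,Y\rangle+wt_i\big)^n.
\end{align*}
By \eqref{S} with $g=\langle t,\cdot\rangle^n$, the six terms of $\int Q_t\,dK$ cancel in pairs.
As in \eqref{Omega}, only moments of $Y$ of order at most $n$ enter $Q_t$. So $Q_t$ does not
change if $\BE$ is replaced by $L_{\sigma,\beta}$, and Lemma \ref{ldet}(ii) gives
$\int Q_t\,dK^*=0$ as well. The degree of $Q_t$ is at most $n$, and the coefficient of $w^n$ is
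$\Omega(t)$. Therefore
\begin{align*}
\Omega(t)\big(\hat K(n)-\hat K^*(n)\big)=0,\quad t\in\R^3.
\end{align*}
Lemma \ref{lkey} shows that $\hat K(n)=\hat K^*(n)$. By induction, $K=K^*$.

It follows that $G(du)$ is proportional to $u^{-\sigma}(1-u)^{\beta-1}du$. Since $G$ is finite,
$\beta>0$. Put $\theta:=\beta-\sigma$. Lemma \ref{ldet}(ii), applied to all partitions, gives
$\zeta'\sim\PY(\sigma,\theta+\sigma)$. Summing \eqref{fin} and \eqref{LM} over $i$ then gives
$\zeta\sim\PY(\sigma,\theta)$. If $\sigma<0$, we apply Theorem \ref{texist} to $\zeta'$, with
$m=\theta/|\sigma|-1$, and obtain the last two parameter ranges in (a).\qed

\begin{remark}\label{ratom}\rm
The random measure $\delta_{X_1}$ solves \eqref{Mecke2} with $G=\delta_1$ and any $\zeta'$.
Suppose that $G=q\delta_1+(1-q)G_0$, where $0<q<1$ and $G_0(\{1\})=0$. If \eqref{Mecke2} holds,
then the law of $\zeta$ is the mixture, with weights $q$ and $1-q$, of the laws of $\delta_{X_1}$
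and $\zeta_0:=(1-W_0)\zeta'+W_0\delta_{X_1}$. Here $W_0\sim G_0$, $\zeta'$ and $X_1$ are
independent. Subtracting the equation for $\delta_{X_1}$ shows that $(\zeta_0,\zeta',G_0)$ is a
solution. Conversely, each such mixture is a solution. So Theorem \ref{t2} describes the
solutions for every $G$.
\end{remark}

\begin{remark}\label{runif}\rm
Let $p_1=p_2=p_3$ and $n=4$. Then $\Omega$ is alternating, homogeneous of degree four and
invariant under adding a constant to all $t_i$. Hence it vanishes identically, and the induction
breaks down. This is why Theorem \ref{t2} leaves out three atoms of equal mass.
For equation \eqref{Mecke} this case is covered by Last's theorem.
\end{remark}

\section{Characterizations of the Pitman--Yor and Dirichlet processes}\label{schar}

A condition on a single set removes the exceptional solutions from Theorem \ref{t2}.

\begin{theorem}\label{tchar} Let $\nu$ and $G$ satisfy the assumptions of Theorem \ref{t2}, with
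$G\ne\delta_0$. Assume that \eqref{Mecke2} holds, and fix $B\in\cX$ with $\nu(B)\in(0,1)$.
\begin{enumerate}
\item[\rm (i)] We have $\zeta(B)>0$ almost surely iff $\zeta$ is a Pitman--Yor process with
$0\le\sigma<1$ and $\theta>-\sigma$.
\item[\rm (ii)] If $\zeta(B)$ and $\zeta'(B)$ have the same variance, then there is an $\alpha>0$
such that $G=\Be(1,\alpha)$ and both $\zeta$ and $\zeta'$ are Dirichlet processes with parameter
measure $\alpha\nu$.
\end{enumerate}
\end{theorem}
{\em Proof.} Let $p:=\nu(B)$. The process \eqref{stick} has infinitely many positive weights, so it
charges $B$ almost surely. In cases (b) and (c) of Theorem \ref{t2} we have $\BP(\zeta(B)=0)>0$.
In case (a) with $\sigma<0$, we apply \eqref{neg} to the partition $B,\BX\setminus B$ with $s_2=1$
and let $s_1\to\infty$. This gives $\BP(\zeta(B)=0)=(1-p)^{\theta/|\sigma|}>0$ and proves (i).

For (ii) we divide the two variances by $p(1-p)$. In case (b) we obtain $1/m$ and $1/(m-1)$, and
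in case (c) we obtain $\int u\,G(du)<1$ and $1$. In case (a) we obtain $(1-\sigma)/(1+\theta)$ and
$(1-\sigma)/(1+\theta+\sigma)$. Equality therefore occurs only in case (a) with $\sigma=0$.\qed

\bigskip

For such $\nu$ and $G$, the hypothesis $\zeta'\overset{d}{=}\zeta$ built into \eqref{Mecke} can
thus be replaced by one scalar equation.

\begin{thebibliography}{99}

\bibitem{BertoinYor01}
Bertoin, J. and Yor, M. (2001).
On subordinators, self-similar Markov processes and some factorizations of the exponential variable.
{\em Electron. Commun. Probab.} {\bf 6}, 95--106.

\bibitem{SchiLyt23}
Dello Schiavo, L. and Lytvynov, E. (2023).
A Mecke-type characterization of the Dirichlet--Ferguson measure.
{\em Electron. Commun. Probab.} {\bf 28}, no.\ 21, 1--12.

\bibitem{Ferguson73}
Ferguson, T.S. (1973).
A Bayesian analysis of some nonparametric problems.
{\em Ann. Statist.} {\bf 1}, 209--230.

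\bibitem{Gambelin}
Gambelin, R.
An integral characterization for a class of random probability measures.
Conference abstract, based on joint work with B.~B{\l}aszczyszyn and T.~Leh\'ericy.
\texttt{sgsia21.karlin.mff.cuni.cz/abstracts/Gambelin.pdf}.

\bibitem{GHP10}
Gnedin, A., Haulk, C. and Pitman, J. (2010).
Characterizations of exchangeable partitions and random discrete distributions by deletion properties.
In: {\em Probability and Mathematical Genetics}, Cambridge University Press. arXiv:0909.3642.

\bibitem{Last20}
Last, G. (2020).
An integral characterization of the Dirichlet process.
{\em J. Theoret. Probab.} {\bf 33}, 918--930.
Statements are numbered as in arXiv:1803.11465.

\bibitem{Pitman95}
Pitman, J. (1995).
Exchangeable and partially exchangeable random partitions.
{\em Probab. Theory Related Fields} {\bf 102}, 145--158.

\bibitem{Pitman96}
Pitman, J. (1996).
Random discrete distributions invariant under size-biased permutation.
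{\em Adv. in Appl. Probab.} {\bf 28}, 525--539.

\bibitem{PitmanYor97}
Pitman, J. and Yor, M. (1997).
The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator.
{\em Ann. Probab.} {\bf 25}, 855--900.

\bibitem{ScottSokal14}
Scott, A.D. and Sokal, A.D. (2014).
Complete monotonicity for inverse powers of some combinatorially defined polynomials.
{\em Acta Math.} {\bf 213}, 323--392.

\bibitem{Sethuraman94}
Sethuraman, J. (1994).
A constructive definition of Dirichlet priors.
{\em Statist. Sinica} {\bf 4}, 639--650.

\end{thebibliography}

\end{document}
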